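\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\begin{center}{\Large\sc Integrable reservoirs and steady states of\\[3pt] exclusion processes with reactive particles}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we solve the open $(p,q)$-SSEP, a symmetric exclusion process with $p$ ordinary species and $q$ pairs of \emph{reactive} species. Dabrowski, Poulain d'Andecy, and Ragoucy, who defined the model, asked for all solutions of its reflection equation and for its steady state with general integrable reservoirs. We answer both questions for a larger family of processes built from set-theoretical solutions of the Yang--Baxter equation. Every solution of the reflection equation is linear in the spectral parameter up to a scalar factor, and every integrable reservoir comes from an idempotent stochastic matrix with an explicit symmetry. We then give an algorithm that produces each extremal steady state from a weighted random permutation and independent choices at the sites. As a consequence, we express densities, currents, and reaction rates by Krawtchouk polynomials.

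\smallskip
\noindent\textbf{Keywords.} SSEP, multispecies, reflection equation, set-theoretical Yang--Baxter equation, steady state
\end{abstract}

\section{Introduction}

The \emph{$(p,q)$-SSEP} is an integrable exclusion process that was defined recently by Dabrowski, Poulain d'Andecy, and Ragoucy \cite{dpr}. Its particles diffuse on a finite line, some of them react in pairs, and reservoirs act at both ends. Our main result is a list of all its integrable reservoirs, together with an explicit formula for the steady states produced by any two of them.

The symmetric simple exclusion process (SSEP) with open boundaries is a basic model of transport out of equilibrium. With one species, its steady state is given by the Matrix Ansatz \cite{dehp}, and it has combinatorial descriptions by tableaux and by permutations \cite{cw,mv}. With several species, one looks for exact solutions when the reservoirs are \emph{integrable}, that is, when they come from Sklyanin's reflection equation \cite{sklyanin,crv}. Vanicat \cite{vanicat} solved the multispecies SSEP whose reservoirs replace a particle by an independent sample from a fixed distribution (see also \cite{cfg}). For two species, one of which cannot leave the lattice, there are formulae by matrix products \cite{uchiyama} and by assembl\'ees of permutations \cite{mv}.

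Further integrable processes are obtained by replacing the swap of two neighbors with another set-theoretical solution of the Yang--Baxter equation \cite{dpr0,dpr}. The $(p,q)$-SSEP has $p$ \emph{singlet} species and $q$ \emph{pairs} of species $\{a^+,a^-\}$. Two neighbors from the same pair do not swap. Instead, they undergo the reaction $a^+a^+\leftrightarrow a^-a^-$. In \cite{dpr}, a family of integrable reservoirs is constructed, and densities and currents are computed when the reservoirs do not distinguish $a^+$ from $a^-$, by reduction to the multispecies SSEP. The following problems are left open there.
\begin{enumerate}
\item[(1)] Classify the solutions of the reflection equation.
\item[(2)] Determine the stationary distribution for general integrable reservoirs.
\item[(3)] Compute the densities, currents, and reaction rates for reservoirs that distinguish $a^+$ from $a^-$.
\end{enumerate}

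In Section \ref{sec_class} we solve (1), for all solutions of the Yang--Baxter equation that we call \emph{abelian}. For the ordinary swap this classification is known \cite{mrs}. In Section \ref{sec_steady} we solve (2) in the same generality. We show that every steady state has the form
\begin{equation}\label{eq_intro}
\sum_{\tau\in\{\bullet,\circ\}^n}\pi(\tau)\,Q_\tau\nu ,
\end{equation}
where $\pi$ is the steady state of the one-species SSEP, and we make the distributions $Q_\tau\nu$ explicit. One can think of $\tau$ as recording the last reservoir visited by each particle, a point of view used for one species in \cite{fg}. The result covers in particular the ordinary multispecies SSEP with arbitrary integrable reservoirs. In Section \ref{sec_phys} we deduce the answer to (3).

\section{Preliminaries}

Let $X$ be a finite set of species and let $V=\mathbb{C}^X$. Distributions are column vectors. A matrix $P$ is \emph{stochastic} if each column $P(\cdot,x)$ is a probability distribution. A \emph{generator} is a real matrix with nonnegative off-diagonal entries and zero column sums. By a \emph{closed class} of a finite Markov chain we mean a closed communicating class. Each closed class supports exactly one stationary distribution, and these are the extremal stationary distributions.

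\begin{defn}
An \emph{exchange rule} is an involution $r$ of $X^2$ such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$, where $r_i$ applies $r$ at positions $i$ and $i+1$. We also view $r$ as a permutation matrix. Given $n\geq2$ and two generators $B,\bar B$ on $X$, called the left and right \emph{reservoirs}, the \emph{open process} is the Markov chain on $X^n$ with generator
\[M=B\otimes I^{\otimes(n-1)}+\sum_{i=1}^{n-1}(r_i-I)+I^{\otimes(n-1)}\otimes\bar B .\]
\end{defn}

\begin{defn}
Let a finite abelian group $G$ act on $X$, and let $x\mapsto f_x$ be a map from $X$ to $G$ that is constant on orbits. The associated \emph{abelian} exchange rule is
\[r(x,y)=(f_x\,y,\ f_y^{-1}x).\]
\end{defn}

These are the 2-reductive solutions of \cite{jpz}. The change of variables $w_i=f_{x_1}\cdots f_{x_{i-1}}x_i$, which goes back to \cite{ess}, turns $r_i$ into the swap of $w_i$ and $w_{i+1}$. Thus $r$ is indeed an exchange rule. This change of variables is not local, so it does not take reservoirs to reservoirs in general.

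\begin{example}
When $G$ is trivial we get the \emph{swap} $r(x,y)=(y,x)$ and the multispecies SSEP. For the $(p,q)$-SSEP we take $G=(\mathbb{Z}/2)^q$, with one generator $f_a$ for each pair. It exchanges $a^+$ with $a^-$ and fixes all other species. We set $f_{a^\pm}=f_a$, and $f_x=1$ for a singlet $x$.
\end{example}

When a matrix $A$ on $V$ is multiplied by $r$, we identify it with $A\otimes I$. We write $\tilde A=rAr$ and $R(u)=I+ur$.

\begin{defn}
Let $K(u)$ be a matrix on $V$ whose entries are meromorphic on a disc around $0$. The \emph{reflection equation} is
\begin{equation}\label{eq_RE}
R(u-v)\,K(u)\,R(u+v)\,K(v)=K(v)\,R(u+v)\,K(u)\,R(u-v).
\end{equation}
A left reservoir $B$ is \emph{integrable} if \eqref{eq_RE} has a solution that is holomorphic at $0$, with $K(0)=I$ and $K'(0)=2B$. It is a \emph{resampling} reservoir if $B=\alpha(P-I)$, where $\alpha>0$ and $P$ is a stochastic matrix with
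\[P^2=P,\qquad P\tilde P=\tilde PP .\]
For a right reservoir we make the same definitions, with $I\otimes A$ in place of $A\otimes I$, and we write $\bar B=\beta(Q-I)$.
\end{defn}

\begin{example}
The \emph{one-species SSEP} has $X=\{\bullet,\circ\}$, with the swap as its exchange rule. The matrix $P$ sends both letters to $\bullet$, and $Q$ sends both to $\circ$. We denote its unique stationary distribution by $\pi$.
\end{example}

\begin{defn}
Let $\sigma=\sigma_1\cdots\sigma_{n+1}$ be a permutation. Its \emph{type} is the word in $\{\bullet,\circ\}^n$ whose $i$th letter is $\bullet$ exactly when the value $\sigma_i+1$ occurs to the right of $\sigma_i$. Let $\rec^+(\sigma)$ be the number of right-to-left maxima other than $\sigma_{n+1}$. Let $\rec^-(\sigma)$ be the number of left-to-right maxima in the subword of entries smaller than $\sigma_{n+1}$. We set $\wt(\sigma)=\alpha^{-\rec^+(\sigma)}\beta^{-\rec^-(\sigma)}$.
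\end{defn}

The next formula is the one-block case of the results of \cite{mv}. It is obtained there from Viennot's fusion-exchange bijection.

\begin{thm}[\cite{mv}]\label{thm_pi}
For $\tau\in\{\bullet,\circ\}^n$,
\[\pi(\tau)=\frac{\sum_{\sigma\text{ of type }\tau}\wt(\sigma)}{\prod_{i=0}^{n-1}(\alpha^{-1}+\beta^{-1}+i)} .\]
\end{thm}

Let $\theta_i$ be the probability under $\pi$ that $\tau_i=\bullet$. Stationarity gives $\alpha(1-\theta_1)=\theta_i-\theta_{i+1}=\beta\theta_n$ for all $i<n$, and so
\begin{equation}\label{eq_theta}
\theta_i=\frac{n-i+\beta^{-1}}{\Lambda},\qquad \Lambda=n-1+\alpha^{-1}+\beta^{-1}.
\end{equation}

\section{Classification of the integrable reservoirs}\label{sec_class}

Throughout this section, $r$ is an abelian exchange rule. We first solve \eqref{eq_RE}, and then we pick out the solutions that give generators.

\subsection{Solutions of the reflection equation}

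\begin{thm}\label{thm_RE}
The solutions of \eqref{eq_RE} are exactly the matrices
\[K(u)=\kappa(u)\,(\xi I+uA),\]
where $\kappa$ is a scalar meromorphic function, $\xi\in\mathbb{C}$, and $A$ is a constant matrix such that $A^2$ is scalar and $A\tilde A=\tilde AA$.
\end{thm}

That such matrices are solutions is the usual Baxterisation, see \cite{ds,dpr}. The content of the theorem is that there are no others.

We abbreviate $K=K(u)$ and $L=K(v)$. Expanding \eqref{eq_RE} gives
\begin{equation}\label{eq_expanded}
[K,L]+(u+v)(KrL-LrK)+(u-v)(rKL-LKr)+(u^2-v^2)[\tilde K,L]=0 .
\end{equation}

Since $G$ is abelian, $V$ has a basis $(e_i)$ such that each $e_i$ is supported on one orbit and $he_i=\chi_i(h)e_i$ for a character $\chi_i$ of $G$. Let $f_i$ be the value of $f$ on that orbit. Then
\[r(e_i\otimes e_j)=\varepsilon_{ij}\,e_j\otimes e_i,\qquad \varepsilon_{ij}=\chi_j(f_i)/\chi_i(f_j).\]
Note that $\varepsilon_{ii}=1$ and $\varepsilon_{ij}\varepsilon_{ji}=1$. Matrix entries written with subscripts always refer to this basis.

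\begin{defn}
The \emph{support} of $K$ is the set of positions $(i,j)$ for which $K_{ij}$ is not identically zero. Two positions $(i,j)$ and $(k,l)$ \emph{clash} if $\omega(ij,kl)\neq1$, where
\[\omega(ij,kl)=\frac{\varepsilon_{il}\,\varepsilon_{ki}}{\varepsilon_{jl}\,\varepsilon_{kj}} .\]
\end{defn}

Directly from the definition, $\omega(kl,ij)=\omega(ij,kl)^{-1}$, so clashing is a symmetric relation. We also have
\begin{equation}\label{eq_omega}
\omega(ij,km)\,\omega(ij,ml)=\omega(ij,kl),\qquad \omega(ij,kk)=\omega(ij,ij)=\omega(ij,ji)=1 .
\end{equation}
In particular, a diagonal position clashes with nothing.

We have $\tilde K(e_j\otimes e_l)=\sum_k\varepsilon_{jl}\varepsilon_{kj}K_{kl}\,e_j\otimes e_k$. Hence the coefficient of $e_i\otimes e_k$ in $[\tilde K,L](e_j\otimes e_l)$ is
\begin{equation}\label{eq_comm}
(\varepsilon_{il}\varepsilon_{ki}-\varepsilon_{jl}\varepsilon_{kj})\,L_{ij}K_{kl}.
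\end{equation}
We take the same coefficient in the other terms of \eqref{eq_expanded} and divide by $\varepsilon_{kl}$, to obtain
\begin{multline}\label{eq_entries}
\delta_{kl}[K,L]_{ij}+(u+v)(K_{il}L_{kj}-L_{il}K_{kj})\\
+(u-v)\bigl(\delta_{il}(KL)_{kj}-\delta_{kj}(LK)_{il}\bigr)+c\,(u^2-v^2)L_{ij}K_{kl}=0 .
\end{multline}
Here $c$ is a constant depending on $i,j,k,l$, and it is nonzero exactly when $(i,j)$ and $(k,l)$ clash. Only the last term depends on the exchange rule. The next two lemmas show that it always vanishes.

\begin{lem}\label{lem_row}
Let $K$ solve \eqref{eq_RE}. If two off-diagonal positions in the support of $K$ share a row or a column, then they do not clash, and the ratio of their entries is constant.
\end{lem}

\begin{proof}
Let the positions be $(i,j)$ and $(i,l)$. With $k=i$, all the Kronecker symbols in \eqref{eq_entries} vanish, and we get
\[F(u,v)+c\,(u-v)K_{il}(u)K_{ij}(v)=0,\qquad F(u,v)=K_{il}(u)K_{ij}(v)-K_{il}(v)K_{ij}(u).\]
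Adding the same equation with $u$ and $v$ interchanged gives $c\,(u-v)F=0$. Thus $F=0$, whether or not $c=0$, and so the ratio of the entries is constant. The displayed equation now forces $c=0$. For positions $(i,j)$ and $(k,j)$ we take $l=j$ and argue in the same way.
\end{proof}

\begin{lem}\label{lem_clash}
Let $K$ solve \eqref{eq_RE}. Then no two positions in the support of $K$ clash.
\end{lem}

\begin{proof}
Suppose that $(i,j)$ and $(k,l)$ are in the support and clash. By \eqref{eq_omega}, both are off-diagonal and $(k,l)\neq(j,i)$. By Lemma \ref{lem_row}, $i\neq k$ and $j\neq l$. After interchanging the two positions if necessary, we are in one of two cases.

(1.) The indices $i,j,k,l$ are distinct. Then \eqref{eq_entries} shows that $K_{il}L_{kj}-L_{il}K_{kj}\neq0$, so $(i,l)$ and $(k,j)$ are in the support. Neither of them clashes with $(i,j)$, by Lemma \ref{lem_row}. Therefore
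\[\omega(ij,kl)=\omega(ij,kj)\,\omega(ij,ji)\,\omega(ij,il)=1,\]
which is a contradiction.

(2.) We have $k=j$, and $i,j,l$ are distinct. By \eqref{eq_omega}, $\omega(ij,il)=\omega(ij,jl)\neq1$, so $K_{il}=0$ by Lemma \ref{lem_row}. Equation \eqref{eq_entries} becomes
\[\sum_{m\neq i,l}K_{im}(v)K_{ml}(u)=c\,(u+v)\,K_{ij}(v)K_{jl}(u).\]
By Lemma \ref{lem_row}, each $K_{im}$ in the sum is a constant multiple of $K_{ij}$, and each $K_{ml}$ is a constant multiple of $K_{jl}$. So $c\,(u+v)$ is constant, which contradicts $c\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_RE}]
Let $K(u)=\xi I+uA$, with $A$ as in the statement. Both commutators in \eqref{eq_expanded} vanish, and
\[KrL-LrK=\xi(u-v)[A,r],\qquad rKL-LKr=-\xi(u+v)[A,r].\]
So $K$ is a solution, and so is $\kappa K$.

Conversely, let $K$ be a solution. By Lemma \ref{lem_clash} and \eqref{eq_comm}, we have $[\tilde K,L]=0$, and the last term of \eqref{eq_entries} is absent. Put $C=[K,L]$. Adding to \eqref{eq_entries} the same equation with $u$ and $v$ interchanged, we find $\delta_{il}C_{kj}+\delta_{kj}C_{il}=0$. We sum over $i=l$ and use that $C$ has trace zero, to get $C=0$. Now \eqref{eq_entries} says that
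\begin{equation}\label{eq_tensor}
(u+v)(K\otimes L-L\otimes K)=(u-v)(KL\otimes I-I\otimes KL).
\end{equation}
The right side vanishes when both tensor factors are taken modulo scalar matrices. Hence the matrices $K(u)$ all lie on one line modulo scalars.

If $K(u)$ is always scalar, we take $A=0$ and $\xi=1$. Otherwise $K(u)=\phi(u)I+\psi(u)A$, where $A$ is not scalar and $\psi\neq0$. Then \eqref{eq_tensor} says that the matrix
\[(u-v)KL-(u+v)\bigl(\psi(u)\phi(v)-\psi(v)\phi(u)\bigr)A\]
is scalar. Thus $A^2$ is a linear combination of $I$ and $A$. After adding a scalar to $A$ and adjusting $\phi$, we may assume that $A^2$ is scalar. The coefficient of $A$ then gives $u\,\phi(u)\psi(v)=v\,\phi(v)\psi(u)$. So $u\phi(u)/\psi(u)$ is a constant $\xi$, and $K$ has the required form with $\kappa(u)=\psi(u)/u$. Finally, $[\tilde K,L]=0$ gives $A\tilde A=\tilde AA$.
\end{proof}

\subsection{From solutions to reservoirs}

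\begin{defn}
For a stochastic matrix $P$ on $X$, let $G_P$ be the subgroup of $G$ generated by the elements $f_yf_x^{-1}$ with $P(y,x)>0$. We say $P$ is \emph{admissible} if $P^2=P$ and $P(hy,hx)=P(y,x)$ for all $h\in G_P$ and $x,y\in X$.
\end{defn}

\begin{thm}\label{thm_res}
For a left or right reservoir $B$, the following are equivalent.
\begin{enumerate}
\item[(i.)] $B$ is integrable.
\item[(ii.)] $B$ is a resampling reservoir.
\item[(iii.)] $B=\alpha(P-I)$ with $\alpha>0$ and $P$ admissible.
\end{enumerate}
\end{thm}

This description is explicit, because the idempotent stochastic matrices are known \cite{doob}. One chooses distributions $\rho_1,\ldots,\rho_s$ with disjoint supports. The column $P(\cdot,x)$ equals $\rho_j$ when $x$ is in the support of $\rho_j$, and every other column is a convex combination of the $\rho_j$.

\begin{example}
In the $(1,1)$-SSEP, a reservoir that can turn the singlet into a reactive particle is integrable only if it treats $a^+$ and $a^-$ symmetrically. In the $(0,2)$-SSEP, let $P$ keep the sign of a particle and choose its pair uniformly from $\{a,b\}$. Then $G_P=\{1,f_af_b\}$. This $P$ is admissible, although it does not commute with $f_a$.
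\end{example}

\begin{lem}\label{lem_sym}
A stochastic matrix $P$ satisfies $P\tilde P=\tilde PP$ if and only if it commutes with $G_P$.
\end{lem}

\begin{proof}
Put $d_{ij}=f_if_j^{-1}$ and $\chi_{ij}=\chi_i/\chi_j$. Substituting the definition of $\varepsilon$ gives
\[\omega(ij,kl)=\chi_{ij}(d_{kl})\,/\,\chi_{kl}(d_{ij}).\]
By \eqref{eq_comm}, $P$ commutes with $\tilde P$ if and only if no two positions in its support clash. Also $(hPh^{-1})_{ij}=\chi_{ij}(h)P_{ij}$, so $P$ commutes with $h\in G$ if and only if $\chi_{ij}(h)=1$ on its support.

For $d\in G$, let $P^{(d)}$ be the matrix that keeps only the entries $P(y,x)$ with $f_yf_x^{-1}=d$. In the basis $(e_i)$, it keeps only the entries $P_{ij}$ with $d_{ij}=d$. In particular $d_{ij}\in G_P$ on the support of $P$. So if $P$ commutes with $G_P$, there is no clash.

Conversely, suppose there is no clash, and let $P^{(d)}\neq0$. The matrix $\sum_{h\in G}hP^{(d)}h^{-1}$ is nonzero, since its terms are nonnegative in the basis $X$. Hence the support of $P$ contains a position $(k,l)$ with $d_{kl}=d$ and $\chi_{kl}=1$. For every $(i,j)$ in the support we get $\chi_{ij}(d)=\omega(ij,kl)=1$. Thus $P$ commutes with $d$, and such elements $d$ generate $G_P$.
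\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_res}]
Reflecting the lattice replaces $f_x$ by $f_x^{-1}$ and does not change $G_P$, so it suffices to treat left reservoirs. Lemma \ref{lem_sym} shows that (ii.) and (iii.) are equivalent.

Assume (ii.), and put $A=2P-I$, so that $A^2=I$. By Theorem \ref{thm_RE}, $K(u)=(I+\alpha uA)/(1+\alpha u)$ is a solution. It has $K(0)=I$ and $K'(0)=2B$, which gives (i.).

Assume (i.). By Theorem \ref{thm_RE}, $B$ is a linear combination of $I$ and $A$. So $B$ commutes with $\tilde B$, and $B^2=-\alpha B+\gamma I$ for some numbers $\alpha,\gamma$. The column sums give $\gamma=0$. If $B=0$, then (ii.) holds with $P=I$. Otherwise $B$ has negative trace and its eigenvalues lie in $\{0,-\alpha\}$, so $\alpha>0$. The matrix $P=I+B/\alpha$ is idempotent and commutes with $\tilde P$. It is stochastic because it is the limit of $e^{tB}=P+e^{-\alpha t}(I-P)$ as $t\to\infty$.
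\end{proof}

\section{From the one-species SSEP to the steady states}\label{sec_steady}

In this section the reservoirs are resampling reservoirs $\alpha(P-I)$ and $\beta(Q-I)$. We first prove \eqref{eq_intro} for an arbitrary exchange rule. We then make it explicit for abelian rules, where by Theorem \ref{thm_res} it covers all integrable reservoirs.

\subsection{A bijection from seeds to steady states}

The maps $r_i$ define an action of the symmetric group $S_n$ on $X^n$. We use this action to move the reservoirs to every site.

\begin{defn}
Let $P_1$ be $P$ acting on the first site, and let $Q_n$ be $Q$ acting on the last site. Set $P_{i+1}=r_iP_ir_i$ and $Q_i=r_iQ_{i+1}r_i$. A \emph{seed} is a distribution $\nu$ on $X^n$ that is invariant under $S_n$ and satisfies $P_1Q_1\nu=\nu$. For $\tau\in\{\bullet,\circ\}^n$ we put
\[Q_\tau=\prod_{i\,:\,\tau_i=\circ}Q_i .\]
\end{defn}

All the $P_i$ and $Q_i$ are stochastic and idempotent. By Lemma \ref{lem_commute} below, the order of the factors in $Q_\tau$ does not matter.

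\begin{thm}\label{thm_seed}
For every exchange rule, the map
\[\nu\longmapsto\mu_\nu=\sum_{\tau\in\{\bullet,\circ\}^n}\pi(\tau)\,Q_\tau\nu\]
is an affine bijection from the seeds to the stationary distributions of the open process. Its inverse is $\mu\mapsto P_1\cdots P_n\,\mu$.
\end{thm}

\begin{lem}\label{lem_commute}
For $\sigma\in S_n$ we have $\sigma P_i\sigma^{-1}=P_{\sigma(i)}$ and $\sigma Q_i\sigma^{-1}=Q_{\sigma(i)}$. For $i\neq j$, both $P_i$ and $Q_i$ commute with both $P_j$ and $Q_j$.
\end{lem}

\begin{proof}
The matrix $P_1$ commutes with $r_2,\ldots,r_{n-1}$, which generate the stabilizer of $1$. So $\sigma P_1\sigma^{-1}$ depends only on $\sigma(1)$, and it equals $P_{\sigma(1)}$. The same argument applies to $Q_n$, and the first claim follows. Since $S_n$ is transitive on ordered pairs of distinct sites, the second claim reduces to $[P_1,P_2]=[Q_n,Q_{n-1}]=[P_1,Q_n]=0$. The first two commutators vanish by the definition of a resampling reservoir. The third vanishes because $P_1$ and $Q_n$ act on different sites.
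\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_seed}]
Let $\nu$ be a seed. By Lemma \ref{lem_commute}, $P_iQ_i\nu=\nu$ for all $i$, and hence also $P_i\nu=\nu$. Using the lemma again, we obtain three rules:
\begin{enumerate}
\item[(I)] $r_iQ_\tau\nu=Q_{\tau'}\nu$, where $\tau'$ is $\tau$ with its letters $i$ and $i+1$ swapped.
\item[(II)] $P_1Q_\tau\nu=Q_{\tau'}\nu$, where $\tau'$ is $\tau$ with its first letter replaced by $\bullet$.
\item[(III)] $Q_nQ_\tau\nu=Q_{\tau'}\nu$, where $\tau'$ is $\tau$ with its last letter replaced by $\circ$.
\end{enumerate}
These are the moves of the one-species SSEP. Thus the linear map defined by $\tau\mapsto Q_\tau\nu$ intertwines the generator of that process with $M$, and $\mu_\nu$ is stationary. Moreover $P_1\cdots P_nQ_\tau\nu=\nu$ for every $\tau$, so $P_1\cdots P_n\,\mu_\nu=\nu$.

It remains to prove surjectivity. The seeds form a convex set, so it is enough to obtain the stationary distribution of each closed class $\mathcal{C}$. Since $P_iQ_i$ is stochastic, the limit
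\[\Pi_i=\lim_{m\to\infty}\frac1m\sum_{t=1}^m(P_iQ_i)^t\]
exists, is stochastic, and satisfies $P_iQ_i\Pi_i=\Pi_i$. By Lemma \ref{lem_commute}, the $\Pi_i$ commute with each other, and their product commutes with $S_n$. Let $\nu_0$ be the uniform distribution on the $S_n$-orbit of a state in $\mathcal{C}$. Then $\nu=\Pi_1\cdots\Pi_n\nu_0$ is a seed.

As $\mathcal{C}$ is closed, the matrices $r_i$, $P_1$, and $Q_n$ preserve the set of distributions supported on $\mathcal{C}$. The same is then true of all $P_i$, $Q_i$, and $\Pi_i$. So $\mu_\nu$ is a stationary distribution supported on $\mathcal{C}$, as desired.
\end{proof}

For the swap, we can list the seeds.

\begin{cor}\label{cor_swap}
Let $r$ be the swap. For each closed class $c$ of the stochastic matrix $PQ$ on $X$, let $\rho_c^\bullet$ be its stationary distribution, and let $\rho_c^\circ=Q\rho_c^\bullet$. The extremal stationary distributions of the open process are in bijection with the multisets $\{c_1,\ldots,c_n\}$ of such classes, and they are given by
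\[\frac1{n!}\sum_{\sigma\in S_n}\ \sum_{\tau\in\{\bullet,\circ\}^n}\pi(\tau)\ \rho^{\tau_1}_{c_{\sigma(1)}}\otimes\cdots\otimes\rho^{\tau_n}_{c_{\sigma(n)}} .\]
\end{cor}

\begin{proof}
Here $P_i$ and $Q_i$ are $P$ and $Q$ acting on site $i$. The $\rho_c^\bullet$ form a basis of the fixed space of $PQ$, so their $n$-fold tensor products form a basis of the space fixed by all the $P_iQ_i$. These products have disjoint supports. Hence the seeds form a simplex whose vertices are the symmetrized products, and we apply Theorem \ref{thm_seed}.
\end{proof}

\subsection{Steady states for abelian rules}

Now let $r$ be abelian, so that $P$ and $Q$ are admissible. We will show that the open process is the image of a swap process with a larger set of species.

\begin{defn}
Fix $g\in G$. The set of \emph{hidden species} is $\hat X=X\times G_P$. We define two stochastic matrices on $\hat X$ by their moves from $(w,h)$.
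\begin{itemize}
\item For $\hat P$, draw $y$ from $P(\cdot,w)$, put $d=f_yf_w^{-1}$, and go to $(d^{-1}y,\ dh)$.
\item For $\hat Q$, draw $z$ from $Q(\cdot,gf_ww)$, and go to $((gf_w)^{-1}z,\ h)$.
\end{itemize}
The \emph{charge} of $(w,h)$ is the image of $hf_w^{-1}$ in $G/G_Q$. Let $\Omega_g$ be the set of words in $\hat X^n$ whose charges have product $gG_Q$. The \emph{decoding map} $\varphi:\Omega_g\to X^n$ sends the word $(w_1,h_1)\cdots(w_n,h_n)$ to $x_1\cdots x_n$, where
\[x_i=H\,f_{w_1}^{-1}\cdots f_{w_{i-1}}^{-1}\,w_i,\qquad H=h_1\cdots h_n .\]
\end{defn}

A move of $\hat P$ preserves $hf_w^{-1}$, and a move of $\hat Q$ multiplies it by $f_wf_z^{-1}\in G_Q$. So both moves preserve the charge. In particular, each closed class $c$ of $\hat P\hat Q$ has a well-defined charge. As before, we let $\rho_c^\bullet$ be the stationary distribution of $c$, and we put $\rho_c^\circ=\hat Q\rho_c^\bullet$.

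\begin{defn}[Sampling algorithm]\label{def_alg}
The input is an element $g\in G$ and a multiset of $n$ closed classes of $\hat P\hat Q$ whose charges have product $gG_Q$.

\textbf{Initiation.} Choose a permutation in $S_{n+1}$ with probability proportional to its weight, and let $\tau$ be its type. Independently, put the multiset in a uniformly random order $c_1,\ldots,c_n$.

\textbf{Step.} For each site $i$ independently, draw a hidden species from $\rho_{c_i}^{\tau_i}$.

\textbf{Termination.} Apply $\varphi$ to the resulting word.
\end{defn}

\begin{thm}\label{thm_main}
Consider an abelian exchange rule with any two integrable reservoirs. The extremal stationary distributions of the open process are exactly the output distributions of the sampling algorithm.
\end{thm}

Different inputs may give the same distribution. Note that the $\rho_c^\bullet$ are found from a matrix of size at most $|X||G|$, whatever the value of $n$. The proof uses two lemmas.

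\begin{lem}\label{lem_idem}
The matrices $\hat P$ and $\hat Q$ are idempotent.
\end{lem}

\begin{proof}
Apply $\hat P$ twice to $(w,h)$, and let the first draw be $y$, with $d=f_yf_w^{-1}$. Since $P$ commutes with $d\in G_P$, the second draw can be written as $d^{-1}y'$, with $y'$ drawn from $P(\cdot,y)$. The final state is $(d'^{-1}y',d'h)$, where $d'=f_{y'}f_w^{-1}$. As $P^2=P$, the unconditional law of $y'$ is $P(\cdot,w)$. Thus $\hat P^2=\hat P$.

Next apply $\hat Q$ twice. Let the first draw be $z$, and put $d=f_zf_w^{-1}\in G_Q$. The second draw is from $Q(\cdot,dz)$, so it can be written as $dz'$, with $z'$ drawn from $Q(\cdot,z)$. The final state is $((gf_z)^{-1}dz',h)=((gf_w)^{-1}z',h)$. As $Q^2=Q$, the law of $z'$ is $Q(\cdot,gf_ww)$. Thus $\hat Q^2=\hat Q$.
\end{proof}

The \emph{hidden process} is the open process on $\hat X^n$ for the swap, with reservoirs $\alpha(\hat P-I)$ and $\beta(\hat Q-I)$. It preserves $\Omega_g$, and by Lemma \ref{lem_idem} its reservoirs are resampling reservoirs.

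\begin{lem}\label{lem_project}
The map $\varphi$ intertwines the generator of the hidden process on $\Omega_g$ with $M$.
\end{lem}

\begin{proof}
We check each of the three kinds of moves, using that $f$ is constant on orbits.

(I) Write $x_i=tw_i$, where $t=Hf_{w_1}^{-1}\cdots f_{w_{i-1}}^{-1}$. Then $x_{i+1}=tf_{w_i}^{-1}w_{i+1}$. Swapping the hidden letters $i$ and $i+1$ replaces these two species by $(tw_{i+1},\,tf_{w_{i+1}}^{-1}w_i)=r(x_i,x_{i+1})$, and it changes no other site.

(II) Apply $\hat P$ to the first hidden letter. This preserves $h_1f_{w_1}^{-1}$, and hence it preserves $x_2,\ldots,x_n$. It changes $x_1=Hw_1$ into $(dH)(d^{-1}y)=Hy$. Since $P$ commutes with $H\in G_P$, the law of $Hy$ is $P(\cdot,x_1)$.

(III) Apply $\hat Q$ to the last hidden letter. This preserves $x_1,\ldots,x_{n-1}$. By the definition of $\Omega_g$, we have $Hf_{w_1}^{-1}\cdots f_{w_{n-1}}^{-1}=s\,gf_{w_n}$ for some $s\in G_Q$. So $x_n=s\,gf_{w_n}w_n$ changes into $sz$. Since $Q$ commutes with $s$, the law of $sz$ is $Q(\cdot,x_n)$.
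\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_pi} and Corollary \ref{cor_swap}, the distributions produced before the termination step are exactly the extremal stationary distributions of the hidden processes on the sets $\Omega_g$.

By Lemma \ref{lem_project}, $\varphi$ sends stationary distributions to stationary distributions. The lemma also shows that hidden paths project to paths of the open process, and that every transition out of $\varphi(\hat x)$ lifts to a transition out of $\hat x$. Hence $\varphi$ maps each closed class onto a closed class. So every output is an extremal stationary distribution.

Conversely, let $\mathcal{C}$ be a closed class of the open process, and let $x\in\mathcal{C}$. Put $g=(f_{x_1}\cdots f_{x_n})^{-1}$. The word $\hat x$ with $w_i=f_{x_1}\cdots f_{x_{i-1}}x_i$ and $h_i=1$ lies in $\Omega_g$, and $\varphi(\hat x)=x$. Some closed class of the hidden process can be reached from $\hat x$. Its image is a closed class that can be reached from $x$, so this image is $\mathcal{C}$. Thus the stationary distribution of $\mathcal{C}$ is an output.
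\end{proof}

\section{Densities, currents, and reaction rates}\label{sec_phys}

We return to the $(p,q)$-SSEP, with reservoirs that distinguish the two members of a pair and do not mix reactive species with singlets. The matrix $P$ replaces a singlet by a sample from a distribution $\rho$ on the singlets. It replaces a member of the pair $a$ by $a^\pm$ with probability $(1\pm m_a)/2$. The matrix $Q$ does the same with parameters $\bar\rho$ and $\bar m_a$. Both $G_P$ and $G_Q$ are trivial, so these reservoirs are integrable. The number $n_0$ of singlets and the number $n_a$ of particles from each pair are conserved.

Recall $\theta_i$ and $\Lambda$ from \eqref{eq_theta}. We write $\mathcal{K}_j^N(x)=[z^j](1-z)^x(1+z)^{N-x}$ for the Krawtchouk polynomials. The \emph{current} of a species is the mean net rate at which it crosses from site $i$ to site $i+1$ by swaps.

\begin{thm}\label{thm_phys}
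For each choice of the conserved numbers there is exactly one stationary distribution. Fix a pair $a$, and put
\[k=n_a,\qquad m'_a=(-1)^{k-1}\bar m_a,\qquad \eta_i=\theta_im_a+(1-\theta_i)m'_a .\]
\begin{enumerate}
\item[(i.)] The density of $a^\pm$ at site $i$ is
\[\frac{k}{2n}\pm\frac{\eta_i}{2}\binom nk^{-1}\mathcal{K}^{n-1}_{k-1}(i-1).\]
\item[(ii.)] The current of $a^\pm$ from site $i$ to site $i+1$ is
\[\pm\frac{m_a-m'_a}{2\Lambda}\binom nk^{-1}\mathcal{K}^{n-2}_{k-1}(i-1).\]
\item[(iii.)] The net rate of the reaction $a^+a^+\to a^-a^-$ at sites $i$ and $i+1$ is
\[\frac{m_a-m'_a}{2\Lambda}\binom nk^{-1}\mathcal{K}^{n-2}_{k-2}(i-1).\]
\item[(iv.)] A singlet $x$ has density $\frac{n_0}{n}\bigl(\theta_i\rho(x)+(1-\theta_i)\bar\rho(x)\bigr)$ at site $i$, and its current is $\frac{n_0}{n\Lambda}\bigl(\rho(x)-\bar\rho(x)\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $\hat X=X$ and $\hat P=P$. The matrix $\hat P\hat Q$ has one closed class in each pair, and one among the singlets when $p>0$. So the conserved numbers determine the multiset in Definition \ref{def_alg}, and the condition on charges gives $g=\prod_bf_b^{n_b}$. This proves uniqueness. The element $gf_a$ acts on the pair $a$ as $f_a^{k-1}$, so $\hat Q$ gives this pair a sign with mean $m'_a$.

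Theorem \ref{thm_main} now gives the following description. The set $S$ of sites occupied by the pair $a$ is a uniformly random $k$-subset, independent of $\tau$. Given $S$, the hidden sign at a site $i\in S$ has mean $\eta_i$. Decoding multiplies it by $(-1)^{N_i}$, where $N_i=|S\cap\{1,\ldots,i-1\}|$. By \eqref{eq_theta}, $\eta_i-\eta_{i+1}=(m_a-m'_a)/\Lambda$.

(i.) We have $\Prob(i\in S)=k/n$, and the sum of $(-1)^{N_i}$ over the sets $S$ containing $i$ is $\mathcal{K}^{n-1}_{k-1}(i-1)$.

(ii.) The current is $\Prob(x_i=a^\pm,\ i+1\notin S)-\Prob(i\notin S,\ x_{i+1}=a^\pm)$. Fix the $k-1$ elements of $S$ outside $\{i,i+1\}$. Their contribution to this difference is $\pm\frac12\binom nk^{-1}(-1)^{N_i}(\eta_i-\eta_{i+1})$. Summing over these elements gives the formula.

(iii.) The net rate is $\Prob(x_i=x_{i+1}=a^+)-\Prob(x_i=x_{i+1}=a^-)$. Given a set $S$ that contains $i$ and $i+1$, this difference is half the expected sum of the two signs, which is $\frac12(-1)^{N_i}(\eta_i-\eta_{i+1})$. We sum over the other $k-2$ elements of $S$.

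(iv.) Site $i$ holds a singlet with probability $n_0/n$, independently of $\tau$. That singlet has law $\rho$ or $\bar\rho$ according to whether $\tau_i$ is $\bullet$ or $\circ$. A singlet swaps with every other species, so its current is the difference of its densities at $i$ and $i+1$.
\end{proof}

\begin{example}
Let $n=k=2$ and $\alpha=\beta=1$, and let both reservoirs always produce $a^+$. Then $\pi(\bullet\circ)=1/2$, and the three other words have probability $1/6$. The word $\bullet\circ$ yields $a^+a^+$ and the word $\circ\bullet$ yields $a^-a^-$. So the net reaction rate is $1/2-1/6=1/3$, in agreement with (iii.).
\end{example}

\begin{remark}
The formulae depend on the parity of $n_a$. When $m_a=\bar m_a\neq0$, the factor $m_a-m'_a$ vanishes for odd $n_a$ and equals $2m_a$ for even $n_a$. Thus two identical reservoirs can hold the system out of equilibrium, as in the example.
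\end{remark}

\section{Conclusion and further results}

For the $(p,q)$-SSEP, Theorems \ref{thm_RE} and \ref{thm_res} settle problem (1) of the introduction, Theorem \ref{thm_main} settles problem (2), and Theorem \ref{thm_phys} settles problem (3). In every case, the dependence of the steady state on $\alpha$ and $\beta$ is carried by the weight of one permutation. Consequently, for each extremal steady state, the product
\[\Prob(x)\,\prod_{i=0}^{n-1}\left(\alpha^{-1}+\beta^{-1}+i\right)\]
is a polynomial in $\alpha^{-1}$ and $\beta^{-1}$ with nonnegative coefficients.

Theorem \ref{thm_seed} holds for every exchange rule, but our classification uses a basis that diagonalizes $G$, and we have proved it only for abelian rules. We do not know whether some other non-degenerate involutive solution of the Yang--Baxter equation has an integrable reservoir that is not a resampling reservoir. It would also be interesting to describe the seeds for such solutions as explicitly as in Definition \ref{def_alg}.

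\begin{thebibliography}{99}
\small
\bibitem{cfg} F.~Casini, R.~Frassek, and C.~Giardin\`a, Duality for the multispecies stirring process with open boundaries, \emph{J. Phys. A} 57 (2024).
\bibitem{cw} S.~Corteel and L.~Williams, Tableaux combinatorics for the asymmetric exclusion process, \emph{Adv. in Appl. Math.} 39 (2007), 293--310.
\bibitem{crv} N.~Cramp\'e, E.~Ragoucy, and M.~Vanicat, Integrable approach to simple exclusion processes with boundaries. Review and progress, \emph{J. Stat. Mech.} (2014), P11032.
\bibitem{dpr0} M.~Dabrowski, L.~Poulain d'Andecy, and E.~Ragoucy, Twisted symmetric exclusion processes and set-theoretical $R$-matrices, arXiv:2602.18204.
\bibitem{dpr} M.~Dabrowski, L.~Poulain d'Andecy, and E.~Ragoucy, Integrable multi-species SSEP with reactive particle species, arXiv:2607.18959.
\bibitem{dehp} B.~Derrida, M.~Evans, V.~Hakim, and V.~Pasquier, Exact solution of a 1D asymmetric exclusion model using a matrix formulation, \emph{J. Phys. A} 26 (1993), 1493--1517.
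\bibitem{ds} A.~Doikou and A.~Smoktunowicz, Set-theoretic Yang--Baxter \& reflection equations and quantum group symmetries, \emph{Lett. Math. Phys.} 111 (2021).
\bibitem{doob} J.~L.~Doob, Topics in the theory of Markoff chains, \emph{Trans. Amer. Math. Soc.} 52 (1942), 37--64.
\bibitem{ess} P.~Etingof, T.~Schedler, and A.~Soloviev, Set-theoretical solutions to the quantum Yang--Baxter equation, \emph{Duke Math. J.} 100 (1999), 169--209.
\bibitem{fg} S.~Floreani and A.~Gonz\'alez Casanova, Non-equilibrium steady state of the symmetric exclusion process with reservoirs, preprint (2023).
\bibitem{jpz} P.~Jedli\v{c}ka, A.~Pilitowska, and A.~Zamojska-Dzienio, The construction of multipermutation solutions of the Yang--Baxter equation of level 2, \emph{J. Combin. Theory Ser. A} 176 (2020).
\bibitem{mv} O.~Mandelshtam and X.~Viennot, Rhombic alternative tableaux and assembl\'ees of permutations, arXiv:1609.07638.
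\bibitem{mrs} M.~Mintchev, E.~Ragoucy, and P.~Sorba, Spontaneous symmetry breaking in the $gl(N)$-NLS hierarchy on the half line, \emph{J. Phys. A} 34 (2001), 8345--8364.
\bibitem{sklyanin} E.~Sklyanin, Boundary conditions for integrable quantum systems, \emph{J. Phys. A} 21 (1988), 2375--2389.
\bibitem{uchiyama} M.~Uchiyama, Two-species asymmetric simple exclusion process with open boundaries, \emph{Chaos Solitons Fractals} 35 (2008), 398--407.
\bibitem{vanicat} M.~Vanicat, Exact solution to integrable open multi-species SSEP and macroscopic fluctuation theory, \emph{J. Stat. Phys.} 166 (2017), 1129--1150.
\end{thebibliography}

\end{document}
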